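# Complete Internal Categories in Realizability Toposes

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper works out when a category in a realizability topos can be both small and complete. We show that the effective topos contains a category that is complete in the strong sense without being a preorder, and that the discrete objects cannot be organized into such a category. The line between the two cases is drawn by a local operator from Pitts's thesis.

We first recall the problem and its history, and then state the results.

### Complete internal categories

Freyd observed that a small category with all small products is a preorder [6]. His counting argument is classical. Moggi suggested that it might fail in a topos, so that polymorphic types could be read as ordinary products (see [9]).

Because a topos need not satisfy choice, completeness has two meanings there. An internal category is *weakly complete* if the internal language says that every diagram has a limit. It is *strongly complete* if the limits are given by morphisms of the topos. Interpreting a type former requires the second notion, which takes the following form in the semantics of type theory [1].

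**Definition.** A *representation* of a class $\mathcal S$ of maps in a topos is a map $\pi:E\to U$ whose pullbacks are exactly the members of $\mathcal S$. The class is an *impredicative universe* if

- it has a representation;
- it contains the isomorphisms and is closed under composition;
- it is closed under dependent products $\Pi_f$ along arbitrary maps $f$.

The monomorphisms always form an impredicative universe. The question is what other ones there are.

### Effective topos

Hyland [9] and Hyland, Robinson and Rosolini [11] studied two candidates in the effective topos $\mathsf{Eff}$ [8]. A map is *discrete* if, internally, every function from $\nabla2$ to one of its fibres is constant. It is *modest* if its fibres are also $\neg\neg$-separated.

Both classes are closed under dependent products, but the known representations are only local. A discrete map becomes a family of subquotients of the natural numbers after pulling back along an epimorphism, and the families of subquotients themselves are not closed under dependent products [11, Proposition 7.5]. The resulting internal categories are therefore only weakly complete.

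The usual remedy is to restrict to the category of assemblies, which is not a topos. This is where Stekelenburg's thesis leaves the subject [16, §3.2]. Van den Berg [1, §1] records it as an open question whether the discrete maps have some other representation in $\mathsf{Eff}$.

### In this paper

We work with toposes $\mathcal E$ that carry a suitable *constant objects functor* $\nabla:\mathsf{Set}\to\mathcal E$. They include all Grothendieck toposes and all toposes that come from triposes over $\mathsf{Set}$, and they are closed under the realizability construction of [16].

The natural number object $N$ of such a topos is a subobject of $\nabla\mathbb N$. Write $\mathrm{bd}(n)$ if $n\in\nabla\mathbb N$ has an upper bound in $N$. We call an object *Pitts-separated* if it satisfies
$$\forall x,y\ \forall n\in\nabla\mathbb N.\ (\mathrm{bd}(n)\to x=y)\to x=y .$$
For every topos in this class we prove the following.

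1. There is a largest impredicative universe. It consists of the maps with discrete and Pitts-separated fibres (Theorem 3.8).
2. A weakly complete internal category has discrete hom-objects. It admits a weak equivalence to a strongly complete internal category if and only if its hom-objects are Pitts-separated (Theorem 3.6).
3. Every internal category has a small stack completion if and only if $\forall n.\mathrm{bd}(n)$ holds (Theorem 3.5).

For realizability this has three consequences.

4. In the realizability topos of any nontrivial partial combinatory algebra, the modest maps have a representation. So the topos contains a strongly complete internal full subcategory that is not a preorder (Theorem 4.1).
5. In the same toposes the discrete maps have no representation (Theorem 4.3). This answers the question above.
6. In Pitts's subtopos of $\mathsf{Eff}$ the discrete maps do have a representation. They form an impredicative universe that contains the natural numbers and is closed under subobjects, finite sums and quotients (Theorem 4.5).

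The proofs reduce these questions to colouring problems for infinite graphs. Section 1 sets up the framework. Section 2 derives the necessary conditions from graphs that have large chromatic number and no short odd cycles. Section 3 derives sufficiency from a configuration that occurs in every directed graph of uncountable chromatic number. Section 4 contains the applications.

## 1 Categorical framework

This section introduces the toposes, maps and internal categories that we work with. The metatheory is ZFC. We write $\mathbf PY$ for the power object of $Y$, and $T_x$ for the fibres of a map $T\to X$ in the internal language.

### 1.1 Toposes with constant objects

**Definition 1.1.** A *topos with constant objects* is an elementary topos $\mathcal E$ together with a finite limit preserving functor $\nabla:\mathsf{Set}\to\mathcal E$ that has two properties.

- **(G)** For each object $Y$ there are a set $L_Y$ and a map $e_Y:\nabla L_Y\to\mathbf PY$ such that every map $R:\nabla V\to\mathbf PY$ equals $e_Y\circ\nabla\ell$ for some function $\ell:V\to L_Y$. We call $\ell$ a *labelling* of $R$.
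- **(B)** There is an object $B$ such that every object is a quotient of a subobject of $\nabla V\times B$ for some set $V$.

The identity of $\mathsf{Set}$ is an example. The next lemma produces the others.

**Lemma 1.2.** *Let $(\mathcal E,\nabla)$ be a topos with constant objects. Let $F:\mathcal E\to\mathcal F$ be either the inverse image of a bounded geometric morphism, or the constant objects functor of a tripos over $\mathcal E$. In the second case assume that $F$ preserves epimorphisms. Then $(\mathcal F,F\nabla)$ is a topos with constant objects.*

*Proof.* In both cases $F$ satisfies (G) and (B), with objects and maps of $\mathcal E$ in place of sets and functions.

- For a geometric morphism, (B) is the definition of boundedness, and the counit at $\mathbf PY$ gives (G).
- For a tripos, every object $Y$ is a subquotient of some $FX$, and subobjects of $FX$ correspond to predicates on $X$ [10, 15]. The membership predicate gives (G) for $FX$. It follows for $Y$ because $\mathbf PY$ is a retract of $\mathbf PFX$.

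Since $F$ preserves products and subquotients, $F\nabla$ satisfies (B).

For (G), let $e:FZ\to\mathbf PY$ witness (G) for $F$. Power objects are injective, so $e$ extends along $F\{\cdot\}:FZ\to F\mathbf PZ$ to a map $e'$. Any map $F\nabla V\to\mathbf PY$ has the form $e\circ Fg$ with $g:\nabla V\to Z$. If $\ell$ labels $\{\cdot\}\circ g$, then this map equals $(e'\circ Fe_Z)\circ F\nabla\ell$. ∎

Preservation of epimorphisms is automatic over $\mathsf{Set}$. It holds for all realizability triposes of [16], because these are separated fibred locales.

From now on $(\mathcal E,\nabla)$ is a topos with constant objects.

**Remark 1.3 (transfer).** Because $\nabla$ preserves finite limits, it preserves the truth of Horn sentences $\forall\vec x.\,\varphi_1\wedge\dots\wedge\varphi_k\to\psi$, where the $\varphi_i$ and $\psi$ are atomic. We call this *transfer*, and we drop $\nabla$ from the names of functions and relations. If $\ell$ labels $R$, then $\ell(v)=\ell(v')\to R(v)=R(v')$ holds internally.

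**Remark 1.4 (natural numbers).** By (G) with $Y=1$ and $V=\emptyset$, the object $\nabla\emptyset$ has only one subobject, so it is initial. Hence the successor map of $\nabla\mathbb N$ is injective and misses $0$. The least subobject $N\subseteq\nabla\mathbb N$ that contains $0$ and is closed under successors is therefore a natural number object.

### 1.2 Discrete and separated maps

**Definition 1.5.** For $n\in\nabla\mathbb N$ let $\mathrm{bd}(n)$ be the formula $\exists m\in N.\,n\le m$. An object $H$ is

- *discrete* if $\forall\alpha\in H^{\nabla2}.\ \alpha(0)=\alpha(1)$;
- *Pitts-separated* if $\forall x,y\in H\ \forall n\in\nabla\mathbb N.\ (\mathrm{bd}(n)\to x=y)\to x=y$;
- *modest* if it is discrete and $\forall x,y\in H.\ \neg\neg(x=y)\to x=y$.

A map has one of these properties if the internal language says that all of its fibres do.

Applying discreteness to $j\mapsto\alpha(\min(i,j))$ gives $\alpha(i)=\alpha(0)$ for all $i\in\nabla2$. So $H$ is discrete exactly when $H\to H^{\nabla2}$ is invertible, as in [11]. The second condition is separatedness for the least local operator that makes $\mathrm{bd}$ dense. Pitts introduced this operator for the effective topos [15].

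**Lemma 1.6.** *Each of these three classes of maps contains the monomorphisms and is closed under pullback, composition and dependent products along arbitrary maps.*

*Proof.* Monomorphisms and pullbacks are immediate. For products, check the required equation in each component. For composition, consider a sum $\sum_{x\in X}H_x$ where $X$ and all $H_x$ have the property. The property of $X$ shows that all elements involved lie in one fibre $H_x$, and then the property of $H_x$ applies. ∎

### 1.3 Internal categories

Let $\mathbb C$ be an internal category with object of objects $C_0$ and object of arrows $C_1$. Its *hom-objects* are the fibres of $C_1\to C_0\times C_0$.

**Definition 1.7 (completeness).** A *diagram over $X$* is an internal category $\mathbb D$ of $\mathcal E/X$ with a functor $D:\mathbb D\to X^*\mathbb C$. We view it as a family of diagrams $D_x$. A *limit* is a map $a:X\to C_0$ with a family of cones from $a(x)$ to $D_x$ that are universal in the internal language.

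- $\mathbb C$ is *strongly complete* if every diagram over every $X$ has a limit.
- $\mathbb C$ is *weakly complete* if every such diagram has a limit after pulling back along an epimorphism. Equivalently, "every $D_x$ has a limit" holds internally.
- $\mathbb C$ *has powers* if, for all maps $I\to X$ and $a:X\to C_0$, the constant families $(a(x))_{i\in I_x}$ have a limit over $X$.

Strong completeness is the same as completeness of the externalization, which is the formulation used in [16].

**Definition 1.8 (stacks).** A *weak equivalence* is an internal functor that is full, faithful and essentially surjective in the internal language.

A *cocycle* on an epimorphism $q:P\to X$ consists of a map $a:P\to C_0$ and arrows $\tau(p,p'):a(p)\to a(p')$ for $qp=qp'$, such that
$$\tau(p,p)=\mathrm{id},\qquad \tau(p',p'')\circ\tau(p,p')=\tau(p,p'').$$
It is *effective* if there are a map $d:X\to C_0$ and a family of isomorphisms $\phi(p):d(qp)\to a(p)$ with $\tau(p,p')\circ\phi(p)=\phi(p')$.

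The category $\mathbb C$ is a *stack* if every cocycle is effective. A *small stack completion* of $\mathbb C$ is a weak equivalence from $\mathbb C$ to an internal category that is a stack [2, 3].

If the restriction of a cocycle along an epimorphism $P'\to P$ is effective, then so is the cocycle. Indeed, $\tau(p,p)=\mathrm{id}$ forces $\phi$ to factor through $P$.

The next two lemmas are standard.

**Lemma 1.9.** *If $F:\mathbb C\to\mathbb C'$ is a small stack completion and $\mathbb C$ is weakly complete, then $\mathbb C'$ is strongly complete.*

*Proof.* Let $D:\mathbb D\to X^*\mathbb C'$ be a diagram. Let $\mathbb D'$ have as objects the triples $(i,a,\iota)$ with $\iota:Fa\cong Di$, and let its arrows be those of $\mathbb D$. The projection $\mathbb D'\to\mathbb D$ is a weak equivalence, so restricting along it does not change the cones.

The restriction of $D$ is isomorphic to $FD'$ for a diagram $D'$ in $\mathbb C$, and weak equivalences preserve limits. Hence $D$ has a limit $a:P\to C'_0$ over some epimorphism $q:P\to X$.

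The comparison isomorphisms between these limits form a cocycle, which is effective. The cone with vertex $d(qp)$ obtained by composing with $\phi(p)$ depends only on $qp$. This gives a limit over $X$. ∎

For a map $\pi:E\to U$, the *internal full subcategory* $\mathrm{Full}(\pi)$ has $U$ as its object of objects. Its arrows $u\to u'$ are all functions $E_u\to E_{u'}$.

**Lemma 1.10.** *Let $\pi$ represent an impredicative universe $\mathcal S$. Then $\mathrm{Full}(\pi)$ has powers, and the fibres of $\pi$ are isomorphic to hom-objects. If $\mathcal S$ contains the monomorphisms, then $\mathrm{Full}(\pi)$ is strongly complete.*

*Proof.* A diagram over $X$ has a limit in $\mathcal E/X$. For a power this limit is a dependent product of a member of $\mathcal S$, and in general it is a subobject of one. In the stated cases it therefore belongs to $\mathcal S$, so it is the pullback of $\pi$ along a map $X\to U$. That map is a limit in $\mathrm{Full}(\pi)$.

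Since $\mathrm{id}_1\in\mathcal S$, some $u_0:1\to U$ has $E_{u_0}\cong1$. Then $E_u$ is isomorphic to the hom-object from $u_0$ to $u$. ∎

## 2 Necessary conditions

In this section we find two restrictions on the hom-objects of a complete internal category. The first is what remains of Freyd's argument. The second applies only when limits are given by morphisms.

### 2.1 Discreteness

For a set $I$ let $\delta:I\times I\to2$ be $1$ on the diagonal and $0$ elsewhere.

**Lemma 2.1 (pigeonhole principle).** *For each object $Y$ there is a set $I$ such that, internally, for every $h:\nabla I\to Y$ there are $i,i'\in\nabla I$ with $\delta(i,i')=0$ and $h(i)=h(i')$.*

*Proof.* Choose $I$ of greater cardinality than $L_{B\times Y}$. By (B) there is an epimorphism $(v,b)\mapsto h_{v,b}$ from some $P\subseteq\nabla V\times B$ onto $Y^{\nabla I}$. Let $\ell:V\times I\to L_{B\times Y}$ label
$$R(v,i)=\{(b,y)\mid (v,b)\in P\wedge h_{v,b}(i)=y\}.$$
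Choose functions $i_0,i_1:V\to I$ such that $i_0v\ne i_1v$ and $\ell(v,i_0v)=\ell(v,i_1v)$ for all $v\in V$. By transfer, all $v\in\nabla V$ satisfy $\delta(i_0v,i_1v)=0$ and $R(v,i_0v)=R(v,i_1v)$. Hence $h_{v,b}(i_0v)=h_{v,b}(i_1v)$ for all $(v,b)\in P$. ∎

**Proposition 2.2.** *If $\mathbb C$ is weakly complete or has powers, then its hom-objects are discrete.*

*Proof.* Take $I$ as in the lemma for $Y=C_1$, and argue internally. Let $\alpha:\nabla2\to\mathbb C(a,a')$. There exists a power of $a'$ by $\nabla I$, with projections $\mathrm{pr}_j$. For $i\in\nabla I$ let $m(i)$ be the arrow from $a$ to this power with $\mathrm{pr}_j\circ m(i)=\alpha(\delta(j,i))$.

There are $i,i'$ with $\delta(i,i')=0$ and $m(i)=m(i')$. Composing with $\mathrm{pr}_i$ gives $\alpha(1)=\alpha(0)$. ∎

### 2.2 Separatedness

A colouring of the vertices of a graph is *proper* if the two ends of each edge have different colours. We use the following classical result.

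**Theorem 2.3 (Erdős, Hajnal [4]).** *For every set $L$ and every $n\in\mathbb N$ there is an undirected graph that has no closed walk of odd length less than $n$, and no proper colouring with colours from $L$.*

It gives an analogue of the Borsuk–Ulam theorem inside $\mathcal E$.

**Lemma 2.4 (antipodes).** *For each object $Y$ there are an object $T$, an involution $t\mapsto\bar t$ of $T$ and a map $\nu:T\to\nabla\mathbb N$ with $\nu\bar t=\nu t$, such that:*

- *(a) $\forall t\in T.\ t=\bar t\to\mathrm{bd}(\nu t)$;*
- *(b) for every map $u:T\to\mathbf PY$ there is a section $z:\nabla\mathbb N\to T$ of $\nu$ with $\forall n.\ u(z(n))=u(\overline{z(n)})$.*

*Proof.* For each $n$ let $G_n$ be a graph as in Theorem 2.3 for $L=L_Y$. Let $V$ be the set of triples $(n,v,i)$ where $v$ is a vertex of $G_n$ and $i\in\{0,1\}$. Join $(n,v,i)$ to $(n,v',1-i)$ whenever $v$ and $v'$ are adjacent. Put
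$$\nu(n,v,i)=n,\qquad\overline{(n,v,i)}=(n,v,1-i).$$

Let $D(x,y,m)$ say that there is a walk of length at most $m$ from $x$ to $y$. The following hold in $\mathsf{Set}$, and by transfer in $\mathcal E$:
$$\begin{gathered}
D(x,x,0),\\
D(x,y,m)\to D(y,x,m)\wedge D(\bar x,\bar y,m)\wedge\nu x=\nu y,\\
D(x,y,m)\wedge D(y,y',m')\to D(x,y',m+m'),\\
D(x,\bar x,m)\to\nu x\le m .
\end{gathered}$$
The last one holds because a walk from $x$ to $\bar x$ projects to a closed walk of odd length in $G_{\nu x}$.

By induction $N$ is closed under addition. So $\exists m\in N.\,D(x,y,m)$ is an equivalence relation on $\nabla V$. Let $T$ be the quotient. The involution and $\nu$ descend to $T$, and the last formula gives (a).

For (b), let $\ell:V\to L_Y$ label the composite $\nabla V\to T\to\mathbf PY$. The colouring $v\mapsto\ell(n,v,0)$ of $G_n$ is not proper, so we can choose adjacent vertices $v_n,v_n'$ of the same colour. Put $s(n)=(n,v_n,0)$ and $s'(n)=(n,v'_n,0)$. Then
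$$\nu s(n)=n,\qquad \ell s(n)=\ell s'(n),\qquad D(\overline{s(n)},s'(n),1)$$
for all $n\in\mathbb N$, and hence for all $n\in\nabla\mathbb N$.

Let $z(n)$ be the class of $s(n)$. By the third formula $\overline{z(n)}$ is the class of $s'(n)$. By the second, $u$ takes the same value on both classes. ∎

**Proposition 2.5.** *If $\mathbb C$ has powers, then its hom-objects are Pitts-separated.*

*Proof.* Let $W$ be the object of triples $w=(f,g,n)$, where $f,g:a\to a'$ are parallel arrows, $n\in\nabla\mathbb N$ and $\mathrm{bd}(n)\to f=g$. We must show that $f=g$ for all $w\in W$.

Take $T$ as in Lemma 2.4 for $Y=W\times C_1$, and let
$$X=\{(w,o)\in W\times\mathbf PT\mid\exists t.\ \nu t=n\wedge o=\{t,\bar t\}\}.$$
Because $\mathbb C$ has powers, there is a map $\Pi:X\to C_0$ with projections $\mathrm{pr}_t:\Pi(w,o)\to a'$, for $t\in o$, that make $\Pi(w,o)$ a power of $a'$ by $o$.

Let $w\in W$ and $\nu t=n$. By (a), $t=\bar t$ implies $f=g$, so the assignment $t\mapsto f$, $\bar t\mapsto g$ is a function on $\{t,\bar t\}$. Hence there is a unique arrow $m(w,t):a\to\Pi(w,\{t,\bar t\})$ with
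$$\mathrm{pr}_t\circ m(w,t)=f,\qquad \mathrm{pr}_{\bar t}\circ m(w,t)=g.$$

Define $u:T\to\mathbf PY$ by
$$u(t)=\{(w,m(w,t))\mid w=(f,g,n)\in W\wedge n=\nu t\},$$
and take $z$ as in (b). Given $w=(f,g,n)$, put $t=z(n)$. Then $u(t)=u(\bar t)$, so $m(w,t)=m(w,\bar t)$. The power and its projections depend only on $w$ and the unordered pair $\{t,\bar t\}$. Therefore
$$f=\mathrm{pr}_t\circ m(w,t)=\mathrm{pr}_t\circ m(w,\bar t)=g.\qquad∎$$

## 3 Characterization

We now show that the conditions of the previous section are the only obstructions. The difficulty is one of size: a cocycle can live on an arbitrarily large cover, while a small stack completion has only one object of objects. We use a colouring to shrink all covers to a fixed size.

### 3.1 Zigzags

Directed graphs may have loops, and a graph with a loop has no proper colouring. We write $v\rightsquigarrow v'$ for an edge.

**Lemma 3.1.** *Let $G$ be a directed graph that has no proper colouring with countably many colours. There is an $n\geq1$ such that for every $k\ge n$ there are vertices $x_{i,j}$ and $y_{i,j}$, for $0\le i,j\le k$, that satisfy:*

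1. *$x_{i,j}\rightsquigarrow x_{i,j+1}$ and $y_{i,j}\rightsquigarrow y_{i,j+1}$ if $j+1\le k$;*
2. *$x_{i,k}=y_{i,k}$;*
3. *$y_{i,0}=x_{i+1,0}$ if $i+1\le k$;*
4. *$y_{k,0}\rightsquigarrow x_{0,0}$.*

*Proof.* Let $G'$ be the induced subgraph on the vertices where arbitrarily long directed walks begin and arbitrarily long directed walks end.

The other vertices can be coloured properly with countably many colours. Use $(0,r)$ if the longest directed walk that begins at the vertex has length $r$. Otherwise use $(1,r)$, where $r$ is the length of the longest directed walk that ends there. Hence some connected component of $G'$ has no proper countable colouring.

In this component consider walks that may traverse edges in either direction. The *net length* of such a walk is the number of forward steps minus the number of backward steps. The net lengths of closed walks at a base vertex form a subgroup $d\mathbb Z$ of $\mathbb Z$, with $d\ge0$. Net length from the base vertex defines a colouring by $\mathbb Z/d\mathbb Z$ that increases by $1$ along each edge. This colouring is proper unless $d=1$. So $G'$ contains a closed walk $v_0,\dots,v_s=v_0$ of net length $1$.

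Let $h_i$ be the net length of its first $i$ steps, so that $|h_i|\le s$, $h_0=0$ and $h_s=1$. For $1\le i\le s$ choose a directed walk in $G$ of length $s+h_i$ that ends in $v_i$, and call its first vertex $u_i$. Let $u_0$ be the second vertex of the walk from $u_s$. Then $u_s\rightsquigarrow u_0$, and there is a directed walk of length $s+h_0$ from $u_0$ to $v_0$.

Let $i<s$. If the step from $v_i$ to $v_{i+1}$ is forward, then both $u_i$ and $u_{i+1}$ have directed walks of length $s+h_{i+1}$ to $v_{i+1}$. If it is backward, both have directed walks of length $s+h_i$ to $v_i$. These lengths are at most $2s$, and the walks end in $G'$, so they can be prolonged together.

Put $n=2s$ and let $k\ge n$. We have shown that $u_i$ and $u_{i+1}$ have directed walks of length $k$ to a common vertex for $i<s$. This remains true for $s\le i\le k$ if we put $u_i=u_s$ for $i>s$. Let $(x_{i,j})_j$ be the walk from $u_i$ and $(y_{i,j})_j$ the walk from $u_{i+1}$. ∎

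The shape of this configuration depends only on $k$. To use it inside $\mathcal E$ we therefore need nothing more than an upper bound for $n$ in $N$, which is what $\mathrm{bd}(n)$ provides.

### 3.2 Stack completions

**Lemma 3.2 (colouring).** *Let $\mathbb C$ have Pitts-separated hom-objects. There is an object $K$ with a global element that has the following property. For every cocycle $(a,\tau)$ on an epimorphism $q:P\to X$ with $P\subseteq\nabla V\times B$, there is a map $c:P\to K$ such that $\tau(p,p')$ is an identity whenever $qp=qp'$ and $cp=cp'$.*

*Proof.* Put $L=L_{B\times C_1}$ and $K=(\nabla(L\times\mathbb N^L)\times B)+1$. Given the cocycle, let $R(v,v')$ be the set of those $(b,f)\in B\times C_1$ for which
$$(v,b),(v',b)\in P,\qquad q(v,b)=q(v',b),\qquad\tau((v,b),(v',b))=f.$$
Let $\ell:V\times V\to L$ label $R$.

We first work in $\mathsf{Set}$. For $\lambda\in L$ let $G_\lambda$ be the directed graph on $V$ with edge set $\ell^{-1}(\lambda)$. Let $c_\lambda:V\to\mathbb N$ be a proper colouring of $G_\lambda$ if there is one, and a constant function otherwise. Define
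$$\gamma(v)=\big(\ell(v,v),(c_\lambda(v))_{\lambda\in L}\big)\in L\times\mathbb N^L,\qquad M=\{(v,v')\mid\gamma(v)=\gamma(v')\}.$$

Each $\mu\in M$ is an edge of $G_{\ell(\mu)}$ whose ends have the same colour under $c_{\ell(\mu)}$. So $G_{\ell(\mu)}$ has no proper countable colouring, and Lemma 3.1 applies to it. Choose functions $n:M\to\mathbb N$ and $x,y:M\times\mathbb N^3\to V$ such that $1\le n(\mu)$ and, whenever $n(\mu)\le k$, the vertices
$$x_{i,j}=x(\mu,k,i,j),\qquad y_{i,j}=y(\mu,k,i,j)\qquad(i,j\le k)$$
satisfy conditions 1–4. Here $u\rightsquigarrow u'$ means $\ell(u,u')=\ell(\mu)$. These are Horn sentences, so they also hold in $\mathcal E$.

Define $c(v,b)=(\gamma(v),b)$, and now argue internally. Let $p,p'$ have the same images under $q$ and $c$. Then $p=(v,b)$ and $p'=(v',b)$ with $\mu=(v,v')\in\nabla M$. From $\ell(v,v)=\ell(v',v')$ we get $R(v,v)=R(v',v')$, and so $a(p)=a(p')$. Thus $f=\tau(p,p')$ is an automorphism.

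Abbreviate $(b,g)\in R(u,u')$ to $\tau[u,u']=g$. If $u\rightsquigarrow u'$, then $R(u,u')=R(v,v')$, and hence $\tau[u,u']=f$.

Assume $\mathrm{bd}(n(\mu))$, and take $k\in N$ with $n(\mu)\le k$. By condition 1, the cocycle law and induction on $j\in N$,
$$\tau[x_{i,0},x_{i,j}]=f^j=\tau[y_{i,0},y_{i,j}]\qquad(i,j\le k).$$
The case $j=0$ uses that $x_{i,0}$ and $y_{i,0}$ are sources of edges, which holds because $1\le k$.

By condition 2, $\tau[x_{i,0},y_{i,0}]=f^{-k}f^k=\mathrm{id}$. By condition 3 and induction on $i\in N$, $\tau[x_{0,0},y_{i,0}]=\mathrm{id}$ for $i\le k$. Finally, condition 4 gives $f=\tau[y_{k,0},x_{0,0}]=\mathrm{id}$.

We have proved $\mathrm{bd}(n(\mu))\to f=\mathrm{id}$. Since the hom-objects are Pitts-separated, $f=\mathrm{id}$. ∎

We combine this lemma with the familiar device of replacing an object by a coherent family of isomorphic copies (see Makkai [12]).

**Definition 3.3.** Let $K$ be an object with a global element $*$. The internal category $\mathbb C[K]$ has as objects the triples $(S,a,\tau)$, where $S\subseteq K$ is inhabited and $(a,\tau)$ is a cocycle on $S\to1$. Through the graph of $\tau$, these triples form a subobject of $\mathbf P(K\times K\times C_1)$.

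An arrow $(S,a,\tau)\to(S',a',\tau')$ is a family of arrows $f(s,s'):a(s)\to a'(s')$ that satisfies
$$f(t,t')\circ\tau(s,t)=\tau'(s',t')\circ f(s,s').$$
The identity is $\tau$. The composite of $f$ and $g$ has components $g(s',s'')\circ f(s,s')$, which do not depend on $s'$.

An arrow is freely determined by any one of its components. So taking $S=\{*\}$ defines a weak equivalence $\mathbb C\to\mathbb C[K]$, which we treat as an inclusion.

**Proposition 3.4.** *If $\mathbb C$ has Pitts-separated hom-objects and $K$ is as in Lemma 3.2, then $\mathbb C\to\mathbb C[K]$ is a small stack completion.*

*Proof.* Consider a cocycle $(a,\tau)$ in $\mathbb C[K]$ on $q:P\to X$. After restricting along an epimorphism, it is isomorphic to a cocycle with values in $\mathbb C$. After restricting once more we have $P\subseteq\nabla V\times B$. It suffices to treat this case.

Take $c:P\to K$ as in Lemma 3.2. For $x\in X$ let $S_x$ be the image of $P_x$ under $c$, and put
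$$a_x(cp)=a(p),\qquad\tau_x(cp,cp')=\tau(p,p')\qquad(p,p'\in P_x).$$
Replacing $p$ or $p'$ by another element of $P_x$ of the same colour composes $\tau(p,p')$ with an identity. So $a_x$ and $\tau_x$ are well defined.

This gives a map $d(x)=(S_x,a_x,\tau_x)$ from $X$ to the objects of $\mathbb C[K]$. The isomorphisms $\phi(p):d(qp)\to a(p)$ with components $\tau_{qp}(s,cp)$ show that the cocycle is effective. ∎

For a truth value $\varphi$, let $2/\varphi$ be the quotient of $1+1$ in which $[0]=[1]$ holds if and only if $\varphi$ does.

**Theorem 3.5 (stack completions).** *Every internal category of $\mathcal E$ has a small stack completion if and only if $\mathcal E\models\forall n\in\nabla\mathbb N.\,\mathrm{bd}(n)$.*

*Proof.* If the sentence holds, then all maps are Pitts-separated and Proposition 3.4 applies.

For the converse, let $\mathbb G$ be the groupoid with object of objects $\nabla\mathbb N$ whose only arrows are automorphisms. The automorphism group of $n$ is $2/\mathrm{bd}(n)$, viewed as a quotient of $\mathbb Z/2$. Let $F:\mathbb G\to\mathbb C$ be a small stack completion, and take $T$ as in Lemma 2.4 for $Y=C_1$.

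On the quotient map of $T$ by its involution, put
$$a(t)=F(\nu t),\qquad\tau(t,t)=F[0],\qquad\tau(t,\bar t)=F[1].$$
By (a) this is a well-defined cocycle. It is effective, so there are isomorphisms $\phi(t)$ with $F[1]\circ\phi(t)=\phi(\bar t)$.

Apply (b) to $u(t)=\{\phi(t)\}$. For $t=z(n)$ we get $F[1]\circ\phi(t)=\phi(t)$. Since $F$ is faithful, $[1]=[0]$ in $2/\mathrm{bd}(n)$, which means that $\mathrm{bd}(n)$ holds. ∎

### 3.3 Complete categories and universes

We can now prove the two characterization theorems.

**Theorem 3.6 (complete internal categories).** *Let $\mathbb C$ be a weakly complete internal category in a topos with constant objects. Then its hom-objects are discrete, and the following are equivalent.*

1. *The hom-objects of $\mathbb C$ are Pitts-separated.*
2. *$\mathbb C$ has a small stack completion.*
3. *There is a weak equivalence from $\mathbb C$ to a strongly complete internal category.*
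4. *There is a faithful internal functor from $\mathbb C$ to a strongly complete internal category.*

*Proof.* Discreteness is Proposition 2.2. Proposition 3.4 gives $1\Rightarrow2$, Lemma 1.9 gives $2\Rightarrow3$, and $3\Rightarrow4$ is trivial. Proposition 2.5 gives $4\Rightarrow1$, because subobjects of Pitts-separated objects are Pitts-separated. ∎

For universes we also need a local bound on the size of discrete objects. The argument is adapted from the case of the effective topos [11].

**Lemma 3.7.** *There is an object $Z$ such that every discrete map becomes a family of subquotients of $Z$ after pulling back along an epimorphism.*

*Proof.* Put $Z=\nabla L_{B\times B}\times B$, and let $T\to X$ be discrete. Choose epimorphisms $q:P\to X$ and $r:Q\to T$ with $P\subseteq\nabla V\times B$ and $Q\subseteq\nabla W\times B$. Let $\ell:V\times W\to L_{B\times B}$ label
$$R(v,w)=\{(b,b')\mid(v,b)\in P\wedge(w,b')\in Q\wedge r(w,b')\in T_{q(v,b)}\}.$$

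For $p=(v,b)\in P$, the map $r$ sends $Q_p=\{(w,b')\mid(b,b')\in R(v,w)\}$ onto $T_{qp}$. It suffices to show that, on $Q_p$, the value $r(w,b')$ depends only on $(\ell(v,w),b')\in Z$.

So let $(w_0,b'),(w_1,b')\in Q_p$ with $\ell(v,w_0)=\ell(v,w_1)$. Let $\sigma:2\times W\times W\to W$ be the function that selects its second argument at $0$ and its third at $1$. By transfer, $\ell(v,\sigma(i,w_0,w_1))=\ell(v,w_0)$ for all $i\in\nabla2$. Hence
$$\alpha(i)=r(\sigma(i,w_0,w_1),b')$$
defines a function $\nabla2\to T_{qp}$. Discreteness gives $r(w_0,b')=r(w_1,b')$. ∎

**Theorem 3.8 (the largest impredicative universe).** *In a topos with constant objects, the discrete Pitts-separated maps form an impredicative universe, and every impredicative universe is contained in it. The corresponding internal full subcategory is strongly complete.*

*Proof.* By Lemma 1.10 and Propositions 2.2 and 2.5, all maps in an impredicative universe are discrete and Pitts-separated. By Lemmas 1.6 and 1.10, it remains to find a representation of this class.

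Let $\mathbb C$ be the internal full subcategory of the discrete Pitts-separated subquotients of $Z$, indexed by partial equivalence relations on $Z$. Its hom-objects are Pitts-separated by Lemma 1.6. So it has a small stack completion $\mathbb C[K]$.

Let $U$ be the object of objects of $\mathbb C[K]$, and define $\pi:E\to U$ by
$$E_{(S,a,\tau)}=\Big\{z\in\prod_{s\in S}a(s)\ \Big|\ \forall s,t\in S.\ \tau(s,t)(z_s)=z_t\Big\}.$$
This is functorial on $\mathbb C[K]$, and each projection $E_{(S,a,\tau)}\to a(s)$ is a bijection. Because $S$ is inhabited, $\pi$ is discrete and Pitts-separated, and so are its pullbacks.

Conversely, let $T\to X$ be discrete and Pitts-separated. Lemma 3.7 gives an epimorphism $q:P\to X$, a map $a:P\to C_0$ and bijections $\psi(p):T_{qp}\to a(p)$. The cocycle $\tau(p,p')=\psi(p')\circ\psi(p)^{-1}$ is effective in $\mathbb C[K]$. This yields a map $d:X\to U$ and bijections $\phi(p):E_{d(qp)}\to a(p)$ with $\tau(p,p')\circ\phi(p)=\phi(p')$.

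The composite $\psi(p)^{-1}\circ\phi(p)$ therefore depends only on $qp$. It defines an isomorphism $d^*E\cong T$ over $X$. ∎

**Example 3.9.** In a Grothendieck topos $\nabla2=1+1$ and $\nabla\mathbb N=N$, so the discrete objects are the subterminal ones. We recover the known facts that complete internal categories there are preorders [9] and that small stack completions exist [2].

## 4 Applications

This section applies the characterization to the realizability toposes of partial combinatory algebras, and then to Pitts's subtopos of the effective topos.

### 4.1 Modest and discrete maps

Let $A$ be a partial combinatory algebra with more than one element, and let $\mathsf{RT}(A)$ be its realizability topos. Kleene's first model gives $\mathsf{Eff}$. We use the following standard facts [13].

- The global sections functor $\Gamma$ is left adjoint to $\nabla$, and $\nabla$ is the inclusion of the $\neg\neg$-sheaves. A monomorphism is $\neg\neg$-dense exactly when $\Gamma$ makes it a bijection.
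- The $\neg\neg$-separated objects are the assemblies, and $N$ is the assembly of numerals.
- Universal quantification over a constant object is interpreted by intersecting sets of realizers. In particular the *uniformity principle* holds, with arbitrary parameters:
$$(\forall i\in\nabla2\ \exists m\in N.\ \varphi(i,m))\to\exists m\in N\ \forall i\in\nabla2.\ \varphi(i,m).$$

By uniformity, every family of subquotients of $N$ is discrete.

The formula $\mathrm{bd}(n)$ is realized by the numerals $m\ge n$. Each $n$ has such a realizer, but no realizer works for all $n$. So $\forall n.\neg\neg\mathrm{bd}(n)$ holds and $\forall n.\mathrm{bd}(n)$ does not.

**Theorem 4.1.** *The modest maps of $\mathsf{RT}(A)$ form an impredicative universe. It is represented by the membership family over*
$$U=\{S\in\mathbf P\nabla A\mid S\text{ is discrete}\}.$$
*The corresponding internal full subcategory is strongly complete and is not a preorder.*

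*Proof.* Modest maps are Pitts-separated, so some representation exists by restricting the one of Theorem 3.8. We verify the stated one directly.

Subobjects of $\nabla A$ are $\neg\neg$-separated, so the membership family over $U$ is modest.

Conversely, let $p:T\to X$ be modest. For each global element $x$ of $X$, the fibre $T_x$ is a discrete assembly. Two of its elements that share a realizer determine a map $\nabla2\to T_x$, so they are equal. Hence the fibres of $\Gamma p$ have cardinality at most $|A|$, and we can choose a function $\Gamma T\to A$ that is injective on each of them. Let $c:T\to\nabla A$ be its transpose.

The functor $\Gamma$ sends $(p,c):T\to X\times\nabla A$ to an injection. So the diagonal of $T$ is $\neg\neg$-dense in the kernel pair of $(p,c)$. Because the fibres of $p$ are $\neg\neg$-separated, $(p,c)$ is monic. Its classifying map $X\to\mathbf P\nabla A$ factors through $U$, and $p$ is the pullback of the membership family along it.

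Lemmas 1.6 and 1.10 give the closure properties and strong completeness. The category contains $1$ and $N$, so it is not a preorder. ∎

**Remark 4.2.** Over an assembly, the modest maps are the families of PERs [11, 16], and assemblies cover all objects. So the category of Theorem 4.1 is a small stack completion of the category of PERs.

**Theorem 4.3.** *The discrete maps of $\mathsf{RT}(A)$ have no representation. Moreover:*

1. *no impredicative universe contains the family $(2/\varphi)_{\varphi\in\Omega}$;*
2. *the internal category of subquotients of $N$ has no faithful internal functor to a strongly complete internal category;*
3. *some internal groupoid has no small stack completion.*

*Proof.* Consider the family $(2/\mathrm{bd}(n))_{n\in\nabla\mathbb N}$. It is a family of subquotients of $N$, so it is discrete. Its fibres satisfy $\mathrm{bd}(n)\to[0]=[1]$. If the family were Pitts-separated, then $[0]=[1]$ would hold in every fibre, and so would $\forall n.\mathrm{bd}(n)$. Hence it is not Pitts-separated.

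Statement 1 now follows from Theorem 3.8. If the discrete maps had a representation, they would form an impredicative universe by Lemma 1.6, contrary to statement 1.

Statement 2 follows from Proposition 2.5, because the same family occurs among the hom-objects. Statement 3 follows from the proof of Theorem 3.5. ∎

### 4.2 Pitts's topos

The obstruction in Theorem 4.3 disappears when we force $\forall n.\mathrm{bd}(n)$. We show that in $\mathsf{Eff}$ this can be done without losing the discrete objects.

For $p\subseteq\mathbb N$ let $J(p)$ be the least set of numbers such that

- $\langle0,a\rangle\in J(p)$ for all $a\in p$;
- $\langle1,e\rangle\in J(p)$ whenever $em$ is defined and belongs to $J(p)$ for all sufficiently large $m$.

This operation induces the least local operator $J$ on $\mathsf{Eff}$ for which $\mathrm{bd}\subseteq\nabla\mathbb N$ is dense (Pitts [15]; see van Oosten [14] for this description). We write $\mathsf{Eff}_J$ for its topos of sheaves. Since $J(\emptyset)=\emptyset$, this topos is nondegenerate and contains the objects $\nabla V$. By Lemma 1.2 it is a topos with constant objects.

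**Lemma 4.4.** *Let $T\to X$ be a map of $J$-sheaves, and let $T'\subseteq T$ be a $J$-dense subobject in $\mathsf{Eff}$. If $T'\to X$ is discrete, then so is $T\to X$.*

*Proof.* Induction over the generation of $J(p)$ shows that $J(p)\cap J(p')\subseteq J(p\cap p')$. The inductive step uses that two cofinite sets have a cofinite intersection. Quantification over $\nabla2$ is intersection, so the identity realizes
$$\forall\varphi\in\Omega^{\nabla2}.\ (\forall i.\,J\varphi(i))\to J(\forall i.\,\varphi(i)).$$

Now argue in $\mathsf{Eff}$ and let $\alpha:\nabla2\to T_x$. By density, $\forall i.\,J(\alpha(i)\in T')$, and hence $J(\forall i.\,\alpha(i)\in T')$. Discreteness of $T'_x$ gives $J(\alpha(0)=\alpha(1))$. Since $T$ is a sheaf, $\alpha(0)=\alpha(1)$. ∎

**Theorem 4.5.** *In $\mathsf{Eff}_J$ the discrete maps form an impredicative universe. It contains the natural number object and is closed under subobjects, finite sums and quotients in every slice. The corresponding internal full subcategory is strongly complete.*

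*Moreover, $\mathsf{Eff}_J$ is the largest subtopos of $\mathsf{Eff}$ in which every internal category has a small stack completion.*

*Proof.* Sheafification preserves finite limits, images and natural number objects, so it preserves the subobject $\mathrm{bd}$. A subtopos of $\mathsf{Eff}$ therefore satisfies $\forall n.\mathrm{bd}(n)$ exactly when it is contained in $\mathsf{Eff}_J$. Theorem 3.5 gives the last claim.

In particular, every map of $\mathsf{Eff}_J$ is Pitts-separated. By Theorem 3.8 the discrete maps form an impredicative universe whose internal full subcategory is strongly complete. Closure under subobjects is part of Lemma 1.6.

The inclusion of $\mathsf{Eff}_J$ preserves finite limits and exponentials in slices. So a map of sheaves is discrete in $\mathsf{Eff}_J$ if and only if it is discrete in $\mathsf{Eff}$.

In $\mathsf{Eff}$, a map is discrete exactly when it becomes a family of subquotients of $N$ after pulling back along an epimorphism [11]. Hence the discrete maps of $\mathsf{Eff}$ contain $N$ and are closed under finite sums and quotients. The natural number object, the finite sums and the quotients of $\mathsf{Eff}_J$ each contain a $J$-dense image of their counterpart in $\mathsf{Eff}$. Lemma 4.4 completes the proof. ∎

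**Remark 4.6.** The largest impredicative universe of $\mathsf{Eff}$ lies strictly between the modest and the discrete maps. It contains the family $2/\varphi$ indexed by the $J$-closed truth values. If this family were modest, then $J$ would be $\neg\neg$ and $\mathsf{Eff}_J$ would be $\mathsf{Set}$, where the natural numbers are not discrete.

## 5 Conclusion

We end with a summary, a comparison with earlier work and two questions.

### 5.1 Summary

In a topos with constant objects, weak completeness forces hom-objects to be discrete. It can be upgraded to strong completeness exactly when the hom-objects are also Pitts-separated. In realizability toposes the modest objects meet this condition and the discrete objects do not. In Pitts's topos all objects meet it.

### 5.2 Comparisons

**Hyland, Robinson and Rosolini.** Discreteness, the distinction between weak and strong completeness, and the local description of discrete maps in $\mathsf{Eff}$ are due to these authors [9, 11]. Their counterexample to strong completeness concerns one particular object of objects. Theorem 4.3 excludes every object of objects for the discrete maps, while Theorem 4.1 finds one that works for the modest maps.

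**Stekelenburg and Ghiorzi.** Our practice of reasoning from a few characteristic properties of the topos follows [16]. For constant objects functors as a generalization of inverse image functors, see Pitts [15] and Frey and Streicher [5]. Stekelenburg derives strong algebraic completeness from strong completeness [16, §3.2.1], and Ghiorzi derives cocompleteness and an adjoint functor theorem [7]. These results now have examples other than preorders in a topos.

**Van den Berg, Uemura and Streicher.** Van den Berg [1] and Uemura [18] obtain impredicative universes by moving to path categories and to cubical assemblies respectively. Streicher [17] constructs universes in realizability toposes from Grothendieck universes, and these are closed under products indexed by their own members. The universes of Theorems 3.8 and 4.1 lie in the topos itself, contain all monomorphisms and are closed under all products.

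**Bunge, Pitts and van Oosten.** The existence of small stack completions is Bunge's *axiom of stack completions* [2]. Theorem 3.5 reduces it to one sentence of the internal language. Van Oosten showed that the number-theoretic functions of $\mathsf{Eff}_J$ are the hyperarithmetical ones [14]. Theorem 4.5 describes the same subtopos by a condition that does not mention computability.

### 5.3 Directions for future research

We used the axiom of choice in $\mathsf{Set}$ to select colourings and walks. We do not know how much of Theorems 3.6 and 3.8 survives over the arbitrary base toposes of [16].

Theorem 3.8 identifies the largest impredicative universe. It remains to describe the smaller ones, for instance those of $\mathsf{Eff}$ that contain the modest maps.
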